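\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rm}{\textnormal{Rm}}
\newcommand{\Ric}{\textnormal{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\begin{abstract}
We prove that a non-flat $n$-dimensional steady gradient Ricci soliton with non-negative curvature operator is $O(2)$-symmetric if its asymptotic cone has dimension $n-1$. We also show that in every even dimension $n\ge4$ there are steady gradient Ricci solitons with positive curvature operator that are not $O(2)$-symmetric. So the conjecture of Chan, Lai and Lee, read with the standard action of $O(2)$, holds for all flying wings with a cone of maximal dimension, and fails in general.
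\end{abstract}

\title[O(2)-symmetry in higher dimensions]{O(2)-symmetry of steady gradient Ricci solitons in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of the main results}
A steady gradient Ricci soliton is a complete Riemannian manifold $(M^n,g)$ with a function $f$ such that
\[
\Ric=\nabla^2f.
\]
It generates a Ricci flow that moves only by diffeomorphisms. The first examples were Hamilton's cigar \cite{cigar} and the Bryant soliton, which are rotationally symmetric. Brendle proved that the Bryant soliton is the only non-flat non-collapsed example in dimension 3 \cite{Br3}, and the only positively curved asymptotically cylindrical one in higher dimensions \cite{Brn}.

Lai constructed the 3D flying wings, which are collapsed and asymptotic to sectors \cite{Lai1,Lai2}. She then proved that every 3D steady gradient soliton is $O(2)$-symmetric \cite{Lai}. Following her definition, we call $(M^n,g)$ \textit{$O(2)$-symmetric} if it has an isometric $O(2)$-action fixing a submanifold $\Gamma$ of codimension two, such that $M\setminus\Gamma$ is a warped product $g_B+\varphi^2d\theta^2$ whose fibers are the orbits. Any metric on $\R^n$ invariant under the standard subgroup $O(2)\subset O(n)$ has this property.

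In dimension $n\ge4$, many solitons with positive curvature operator were found by Lai \cite{Lai1}, Lavoyer--Peachey \cite{LP} and Chan--Lai--Lee \cite{CLL}. All of them are $O(2)$-symmetric. Chan, Lai and Lee conjectured that, in every dimension, positive curvature operator forces a steady gradient soliton to be $O(2)$-symmetric \cite[Section 1.1]{CLL}. The non-collapsed case in dimension 4 follows from Fang's $O(3)$-symmetry theorem \cite{Fang1}, and these solitons have since been classified by Deng \cite{Deng} and Fang \cite{Fang2}. We know of no corresponding theorem for collapsed solitons in dimension $n\ge4$.

The asymptotic cone of a non-flat soliton with $\Rm\ge0$ has dimension at most $n-1$. If equality holds, we call the soliton a \textit{maximal flying wing}. For $n=3$ this means that it is asymptotic to a sector. See \cite[Section 1]{Lai2} for $O(n-2)\times O(2)$-symmetric analogues of the 3D examples. Our first theorem confirms the conjecture for this class in all dimensions. It assumes no curvature decay, no asymptotic model, and no critical point of $f$.

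\begin{theorem}[Symmetry theorem]\label{t: main}
Let $(M^n,g,f)$ be a non-flat steady gradient Ricci soliton with non-negative curvature operator, whose asymptotic cone has dimension $n-1$. Then $(M,g)$ is $O(2)$-symmetric, and the action preserves $f$.
\end{theorem}

In mean curvature flow, maximal flying wings correspond to convex translators in a slab (see e.g. \cite{HIMW}), and the $O(2)$-action corresponds to the reflection in the middle hyperplane of the slab.

Our second theorem shows that the conjecture fails without the assumption on the cone.

\begin{theorem}\label{t: counter}
For every even $n\ge4$, there is a one-parameter family of steady gradient Ricci solitons on $\R^n$ with positive curvature operator, in which no non-trivial isometry fixes a hypersurface pointwise. In particular, they are not $O(2)$-symmetric.
\end{theorem}

These metrics are $U(n/2)$-invariant solitons of the kind constructed by Appleton \cite{App}. Our contribution is that the curvature operator is positive for those lying strictly between the Bryant soliton and Cao's K\"ahler soliton \cite{Cao}. Their isometry groups do contain circles, and even non-standard copies of $O(2)$. We do not decide whether that weaker kind of symmetry always exists.

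We also obtain some geometric properties of maximal flying wings, which for $n=3$ are contained in \cite{Lai}.

\begin{theorem}\label{t: geometry}
In Theorem \ref{t: main}, let $X=\partial_\theta$ and $p\in M$. Then $\Lambda=\sup|X|$ is finite, $R\ge4\Lambda^{-2}$ on $\Gamma$, and there is $C$ such that
\[
R\le C\,d^{-2}(\cdot,\Gamma),\qquad C^{-1}s^{n-1}\le\vol B(p,s)\le Cs^{n-1}\quad\textit{for } s\ge1.
\]
\end{theorem}

A main new tool is the following inequality, which is an equality on the cigar. Its proof is in the spirit of the Harnack inequalities for 2-forms of Chow and Knopf \cite{CK}.

\begin{theorem}\label{t: Killing}
Let $(M,g,f)$ be a steady gradient Ricci soliton with $\Rm\ge0$. Let $X$ be a Killing field with $Xf=0$ and $|X|\le\Lambda$. Then for all tangent vectors $v,w$,
\[
\langle\nabla_vX,w\rangle^2\le\tfrac12\left(\Lambda^2-|X|^2\right)\Rm(v,w,v,w).
\]
\end{theorem}

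\subsection{Outline of difficulties and proofs}
The key idea is taken from \cite{Lai}. Oscillations along a circle of bounded length decay exponentially under the linearized Ricci flow, so an approximate symmetry improves towards infinity. One then runs the heat flow from an approximate Killing field. Its Lie derivative dies out, because the equation that controls it loses mass. The Lie derivative method goes back to Brendle \cite{Br3}.

Three parts of \cite{Lai} are special to dimension 3. The limits at infinity are two explicit models, the Lie derivative is controlled by the Anderson--Chow estimate \cite{AC}, and the reflection comes from an ODE on a two-dimensional quotient. In higher dimensions the limits are unknown solitons, and by Theorem \ref{t: counter} a circle action need not come with a reflection. We argue by induction on the dimension and never identify the limits.

\textbf{Section \ref{s: pre}} collects the known results we use, and some heat kernel estimates.

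\textbf{Section \ref{s: asymp}} shows that $\R^n$ is not a limit at infinity, using Urysohn widths. By induction every limit then has a unique circle action with bounded orbits.

\textbf{Section \ref{s: improve}} proves Theorem \ref{t: Killing}. It implies that a definite amount of diffusion along the orbits can be subtracted from the Lichnerowicz Laplacian without losing the maximum principle. This gives symmetry improvement on all limits at once.

\textbf{Section \ref{s: killing}} iterates the improvement and constructs the Killing field $X$.

\textbf{Section \ref{s: O2}} constructs an $f$-harmonic angle function $\theta$ with $X\theta=1$. We show that $|X||\nabla\theta|$ obeys a maximum principle and hence equals $1$. This gives the warped product.

\textbf{Section \ref{s: examples}} proves Theorem \ref{t: counter}, independently of the other sections.

\section{Preliminaries}\label{s: pre}
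\subsection{Steady gradient Ricci solitons}
In Sections \ref{s: pre}--\ref{s: O2}, a \textit{soliton} is a complete connected steady gradient Ricci soliton with $\Rm\ge0$, possibly flat. Our convention is that $R_{ijij}$ is a sectional curvature. Let $\phi_t$ be the flow of $\nabla f$. Then $g(t)=\phi_{-t}^*g$ is a Ricci flow, and $\phi_t$ does not decrease distances for $t\ge0$. We have
\[
\Delta f=R,\qquad\nabla R=-2\Ric(\nabla f),\qquad R+|\nabla f|^2=\textnormal{const}.
\]
So $\Rm$, $\nabla f$ and, by Shi's estimates, all their derivatives are bounded. A complete manifold with bounded non-negative sectional curvature has positive injectivity radius \cite{Sh}. Hence every sequence $(M,g,f-f(x_i),x_i)$ subconverges smoothly to a soliton, which we call a \textit{limit} of $M$. We never rescale. If $x_i\to\infty$, the limit splits off a line by Toponogov's theorem. Bounded Killing fields have bounded derivatives, so they also subconverge.

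Let $\Delta_f=\Delta+\nabla_{\nabla f}$ and $\dv_f=e^{-f}\dv e^f$. On symmetric 2-tensors let $(Lh)_{ij}=\Delta_fh_{ij}+2R_{ikjl}h_{kl}$. Then $Lg=2\Ric$ and $L\Ric=0$. Let $P_t=e^{t\Delta_f}$ and $Q_t=e^{tL}$ act on bounded tensors. By the maximum principle, $|P_tW|\le P_t|W|$, $|Q_th|\le e^{Ct}P_t|h|$, and $Q_t$ preserves non-negativity. For a vector field $Y$,
\begin{equation}\label{e: DY}
\Delta_fY=\dv_f(\LL_Yg)-\nabla\dv_fY.
\end{equation}
We also have the standard identities $\LL_{\Delta_fY}g=L\LL_Yg$ and $\dv_f\Delta_fY=\Delta_f\dv_fY$, cf. \cite{Br3}. So if $Y$ and $\Delta_fY$ are bounded,
\begin{equation}\label{e: commute}
\LL_{P_tY}g=Q_t\LL_Yg,\qquad\dv_fP_tY=P_t\dv_fY.
\end{equation}
On functions, $\Delta_f\nabla u=\nabla\Delta_fu$, which gives $|\nabla P_tu|\le(2t)^{-1/2}\sup|u|$.

\subsection{Curvature and volume estimates}
The Urysohn width $w_k$ of a compact metric space is the infimum of all $\delta$ such that the space maps continuously to a $k$-dimensional polyhedron with fibers of diameter at most $\delta$. It is non-increasing in $k$. We use the following known results.

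\begin{theorem}\label{t: known}\leavevmode
\begin{enumerate}
\item \cite[11.4]{P1} A soliton with Euclidean volume growth is $\R^n$.
\item \cite[11.6]{P1} Let $g(t)$, $t\in[-s^2,0]$, be a possibly incomplete Ricci flow with $\Rm\ge0$. If $B_{g(0)}(x,s)$ is relatively compact and has volume at least $\kappa s^n$, then $R(x,0)\le C(n,\kappa)s^{-2}$.
\item \cite{Pet} On a complete $n$-manifold with non-negative sectional curvature, $\int_{B(x,s)}R\le C_ns^{n-2}$.
\item \cite{P2} A closed $n$-manifold with non-negative sectional curvature satisfies $w_0w_1\cdots w_{n-1}\le C_n\vol$.
\end{enumerate}
\end{theorem}

\subsection{Heat kernel estimates}
A $1$-Lipschitz function $\rho$ on a soliton differs by a bounded amount from a function with bounded gradient and Hessian. So
\begin{equation}\label{e: weight}
P_te^{\lambda\rho}\le Ce^{Ct}e^{\lambda\rho}\qquad\textit{for }|\lambda|\le1.
\end{equation}
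The next lemma says that the heat kernel leaves the curved region at linear speed. Compare \cite[Section 4.3]{Lai}.

\begin{lem}\label{l: escape}
Let $Z$ be a non-empty closed subset of a soliton with $\inf_ZR>0$, and let $\rho=d(\cdot,Z)$. Then $P_t(1+\rho)^{-2}\le C(1+t+\rho)^{-2}$.
\end{lem}

\begin{proof}
Fix $x,t$, write $P_tu(x)=\int u\,d\nu$, and let $\sigma=1+t+\rho(x)$. It suffices to show $\nu\{\rho\le c\sigma\}\le Ce^{-c\sigma}$. If $t\le\epsilon\rho(x)$ for a small fixed $\epsilon$, this follows from \eqref{e: weight} with $\lambda=-1$. So we may assume that $t$ is large and comparable to $\sigma$.

Up to the isometry $\phi_t$, the measure $\nu$ is the conjugate heat kernel measure at time $-t$ based at $(x,0)$. Let $\ell$ be the corresponding reduced length. Since the flow is ancient with bounded non-negative curvature operator, \cite[7.1, 7.2, 9.5]{P1} gives
\[
\min\ell\le\tfrac n2,\qquad|\nabla\ell|^2+R\le C\ell/t,\qquad d\nu\ge(4\pi t)^{-n/2}e^{-\ell}\,d\vol.
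\]
Let $z$ minimize $\ell$. We have $\ell\ge ct$ on $Z$ and $|\nabla\sqrt\ell|\le Ct^{-1/2}$. Therefore $\rho(z)\ge3c't$ for some $c'>0$, and $\nu(B(z,1))\ge ct^{-n/2}$. The inequality $\nu(A)\nu(B)\le e^{-d^2(A,B)/8t}$ of Hein and Naber \cite{HN} now gives $\nu\{\rho\le c't\}\le Ct^{n/2}e^{-c'^2t/8}$.
\end{proof}

\begin{lem}\label{l: flat limit}
Let $W_1,\dots,W_k$ be bounded Killing fields on a soliton, with $W_af=0$. Then there are points $x_i$ along which the limit is flat and $|W_a|(x_i)\to\sup|W_a|$ for every $a$.
\end{lem}

\begin{proof}
By \eqref{e: DY}, $\Delta_f|W_a|^2=2|\nabla W_a|^2$. So $P_t|W_a|^2$ is non-decreasing in $t$. Its limit is constant by the gradient estimate, and hence equals $\sup|W_a|^2$. Also $\partial_tP_tR=-2P_t|\Ric|^2\le-\frac2n(P_tR)^2$, so $P_tR\to0$. Hence the non-negative function $R+\sum_a(\sup|W_a|^2-|W_a|^2)$ has infimum zero. A limit along a minimizing sequence is flat by the strong maximum principle.
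\end{proof}

\section{Asymptotic geometry of wings}\label{s: asymp}
In this section we show that the limits at infinity carry compatible circle actions. For the induction we have to allow flat solitons.

\subsection{Wings and admissible fields}
\begin{defn}
A \textit{wing} is a soliton whose asymptotic cone has dimension $n-1$. A vector field $X$ on a soliton is \textit{admissible} if it is a bounded Killing field with $Xf=0$ that generates an effective action of $\R/2\pi\mathbb{Z}$.
\end{defn}

Choose a ray from a point $x$ in each asymptotic direction. By the monotonicity of comparison angles, this defines a map from the cone to $M$ that does not decrease distances. So on a wing there is $c>0$ such that for all $x$ and $0<a\le b$,
\begin{equation}\label{e: packing}
B(x,b)\textit{ contains at least }c(b/a)^{n-1}\textit{ points at mutual distance }\ge a.
\end{equation}
In particular, $\vol B(x,b)\ge c'b^{n-1}$ for $b\ge1$.

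\begin{lem}\label{l: structure}
Let $M$ be a wing.
\begin{enumerate}
\item If $M$ is flat, it is the quotient of $\R\times\R^{n-1}$ by $(s,y)\mapsto(s+b,Oy)$, where $b>0$ and $O\in O(n-1)$ has finite order $q$. Its admissible fields are $\pm\frac{qb}{2\pi}\partial_s$.
\item If $M$ is not flat, then $M=\R^j\times M'$, where $M'$ is an irreducible non-flat wing diffeomorphic to $\R^{n-j}$.
\item If $M$ is non-flat and irreducible and $n\ge3$, then $0<2\Ric<Rg$.
\end{enumerate}
\end{lem}

\begin{proof}
All rays from a point of the soul are normal to the soul \cite{CG}. So the soul is a point or a circle. Suppose it is a circle. Then the universal cover is $\R\times M''$, and these rays lift to rays in $M''$. So the cone of $M''$ has full dimension, and $M''=\R^{n-1}$ by Theorem \ref{t: known}(1). The cone of $M$ is $\R^{n-1}/\overline{\langle O\rangle}$, so $O$ has finite order. Bounded Killing fields lift to constant fields, which gives (1).

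If the soul is a point, $M$ is diffeomorphic to $\R^n$. By Theorem \ref{t: known}(1), each non-flat de Rham factor lowers the dimension of the cone by at least one. So there is exactly one such factor, which gives (2).

In case (3), the image of the curvature operator at each point is the holonomy algebra, by the strong maximum principle \cite{Ham}. Let $|v|=1$. If $\Ric(v,v)=0$, this algebra annihilates $v$. If $2\Ric(v,v)=R$, the curvature operator vanishes on $\Lambda^2v^\perp$. Then the algebra lies in $v\wedge v^\perp$, and so has dimension at most one. Both cases contradict irreducibility.
\end{proof}

We prove the following by induction on $n$.

\medskip
\textbf{Inductive statement $(I_n)$:} Every $n$-dimensional wing has an admissible field. If the wing is not flat, the field can be chosen to vanish on a submanifold of codimension two.
\medskip

For $n\le2$ a wing is flat or a cigar \cite{cigar}, so $(I_n)$ holds. By Lemma \ref{l: structure}, both $(I_n)$ and Theorems \ref{t: main} and \ref{t: geometry} reduce to the irreducible case. So until the end of Section \ref{s: O2}, \textit{we assume $(I_{n-1})$, and $M$ is a non-flat irreducible wing of dimension $n\ge3$}. We fix $p\in M$, let $r=d(p,\cdot)$, and normalize $R+|\nabla f|^2=1$, $f(p)=0$. Let $\Omega$ be the set of limits of $M$ along sequences $x_i\to\infty$. It is compact, and closed under changing the base point.

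\subsection{Euclidean space is not a limit}
\begin{prop}\label{p: width}
We have $\vol B(p,s)\le Cs^{n-1}$ for $s\ge1$. Moreover, $\R^n\notin\Omega$, and every element of $\Omega$ is a wing.
\end{prop}

\begin{proof}
Let $a=|\nabla f|(p)<1$. Since $f$ is convex, $\langle\nabla f,\nabla r\rangle\ge-a$ almost everywhere. So $u=r+f$ satisfies $(1-a)r\le u\le2r$ and $\langle\nabla f,\nabla u\rangle\ge1-a-R$. Integrating $\Delta f=R$ against $(s-u)_+$ and using Theorem \ref{t: known}(3), we get
\[
(1-a)\vol\{u<s\}\le(s+1)\int_{\{u<s\}}R\le Cs^{n-1}.
\]
This proves the first assertion.

Let $b$ be the supremum of the convex Busemann functions of all rays from $p$. Then $b/r\to1$ at infinity, and $b+f/2$ is strictly convex. By the smoothing theorem of Greene and Wu \cite{GW}, there is a smooth strictly convex $\beta$ with $r/3-C\le\beta\le2r+C$. For large $s$ let
\[
D=\{\beta\le s\},\qquad\Sigma=\{(y,z)\in M\times\R:\beta(y)+\lambda z^2=s\}.
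\]
Then $\Sigma$ is a closed convex hypersurface, so it has non-negative sectional curvature. We take $\lambda=\lambda(s)$ so large that $\vol\Sigma\le3\vol D\le Cs^{n-1}$.

The map from $D$ to the upper half of $\Sigma$ is continuous and does not decrease distances. By Lebesgue's covering lemma, any map from a $k$-cube to a $(k-1)$-dimensional polyhedron has a fiber meeting two opposite faces. Hence $w_{k-1}(\Sigma)\ge l$ whenever some continuous map from a $k$-cube to $D$ sends each pair of opposite faces to sets at distance at least $l$.

The cone has regular points \cite{BGP}. So for a fixed small $\delta$ and all large $s$, there are a ball $B(y,cs)\subset D$ and points $(a_i,b_i)_{i=1}^{n-1}$ that form an $(n-1,\delta)$-strainer at every point of the ball. A partition of unity gives smooth fields $V_i$ on the ball with $|V_i|\le1$, along which $d(a_j,\cdot)$ changes at the rate $-\delta_{ij}$ up to an error $\frac1{10n}$. Starting at $y$, follow $V_1,\dots,V_{n-1}$ in turn for times in $[0,cs/n]$. This maps an $(n-1)$-cube into $D$ with opposite faces at distance at least $cs/2n$. Therefore
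\[
w_0(\Sigma)\ge\dots\ge w_{n-2}(\Sigma)\ge cs/2n.
\]
By Theorem \ref{t: known}(4), $w_{n-1}(\Sigma)\le C$ for all large $s$. If $\R^n\in\Omega$, then $M$ would contain almost isometric copies of arbitrarily large $n$-cubes, a contradiction.

Finally, \eqref{e: packing} passes to each $N\in\Omega$ and to its cone. So this cone has dimension at least $n-1$. It does not have dimension $n$, by Theorem \ref{t: known}(1).
\end{proof}

\subsection{Circle actions at infinity}
\begin{lem}\label{l: models}
Each $N\in\Omega$ has exactly two admissible fields $\pm X_N$, and $|X_N|\le\Lambda$ for a constant $\Lambda$ independent of $N$. If $N_i\to N$ in $\Omega$, then $X_{N_i}$ subconverges to $\pm X_N$.
\end{lem}

\begin{proof}
Since $N$ is a wing that splits off a line, it has an admissible field by $(I_{n-1})$.

We claim that a limit of uniformly bounded admissible fields is admissible. Only effectiveness needs proof. If it fails, then for some integer $k\ge2$ the time-$\frac{2\pi}k$ maps $\gamma_i$ converge to the identity. The center of mass of the $\gamma_i$-orbit of the base point is fixed by $\gamma_i$. The differential of $\gamma_i$ there is close to the identity and has order dividing $k$. So it is the identity, and $\gamma_i=\textnormal{id}$. This contradiction proves the claim.

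For the flat elements of $\Omega$, the number $b$ in Lemma \ref{l: structure} is bounded because $\R^n\notin\Omega$. The number $q$ is bounded because the cone $\R^{n-1}/\langle O\rangle$ satisfies \eqref{e: packing} with a uniform constant. So their admissible fields are bounded by some $\Lambda$.

Now let $X,X'$ be admissible on $N\in\Omega$, and apply Lemma \ref{l: flat limit} to $X$, $X+X'$ and $X-X'$. The flat limit lies in $\Omega$, and on it $X$ and $X'$ are admissible, so they agree up to sign. Hence $\sup|X|\le\Lambda$, and one of $\sup|X\pm X'|$ is zero. The last assertion follows from uniqueness and the claim.
\end{proof}

By compactness of $\Omega$, there is $c_0>0$ such that $\sup|X_N|\ge c_0$ on every unit ball of every $N\in\Omega$.

\begin{lem}\label{l: Y0}
There is a vector field $Y_0$ on $M$, bounded with all derivatives, such that whenever $x_i\to\infty$ and $(M,x_i)\to N$, the field $Y_0$ subconverges smoothly to $\pm X_N$.
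\end{lem}

\begin{proof}
At each $x$, the soliton $(M,g,f-f(x))$ is $\epsilon(x)$-close to some $N\in\Omega$ in the pointed smooth topology, where $\epsilon(x)\to0$ as $x\to\infty$. Transplant $X_N$ to a field $X_x$ on $B(x,\epsilon(x)^{-1})$. By Lemma \ref{l: models}, if $(M,x_i)\to N$ and $d(x_i,y_i)$ is bounded, then $X_{y_i}$ subconverges to $\pm X_N$.

So if $x,y$ are far from $p$ and $d(x,y)\le2$, there is exactly one sign for which $|X_x\mp X_y|<c_0/10$ on $B(x,10)\cup B(y,10)$. These signs form a cocycle for the cover by unit balls. Since $M\cong\R^n$ with $n\ge3$ is simply connected at infinity, we can replace some $X_x$ by $-X_x$ so that all signs are positive outside a compact set. Now glue the fields by a partition of unity with bounded derivatives, and extend the result smoothly to $M$.
\end{proof}

\section{Symmetry improvement}\label{s: improve}
In this section we show that the oscillatory part of a Lie derivative decays exponentially in time, and use this to improve approximate circle actions.

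\subsection{An inequality for Killing fields}
\begin{proof}[Proof of Theorem \ref{t: Killing}]
Let the $e_i\wedge e_j$, $i<j$, be orthonormal in $\Lambda^2$, and let $\cR$ be the curvature operator. By \cite{Ham}, $-\Delta_f\cR=2\cR^2+2\cR^\#$, and $\cR^\#\ge0$. Let $A_{ij}=\nabla_iX_j$, viewed as a 2-form, and $u=\frac12(\Lambda^2-|X|^2)$. From $\nabla_kA_{ij}=-R_{ijkl}X_l$, $\dv_f\Rm=0$ and $\Delta_fX=0$ we get
\[
-\Delta_fA=2\cR A,\qquad-\Delta_fu=2|A|^2.
\]
For $t\ge0$ define a quadratic form on $\Lambda^2\oplus\R$ by
\[
\mathcal{Z}_t(U,s)=t^2\langle\cR U,U\rangle+\tfrac t2|U|^2+2ts\langle A,U\rangle+s^2u.
\]
Then
\[
\big((\partial_t-\Delta_f)\mathcal{Z}_t\big)(U,s)=2\left|t\cR U+sA+\tfrac12U\right|^2+2t^2\langle\cR^\#U,U\rangle\ge0.
\]
The form $\mathcal{Z}_t$ is bounded on finite time intervals and $\mathcal{Z}_0\ge0$. So $\mathcal{Z}_t\ge0$. Replacing $U$ by $U/t$ and letting $t\to\infty$ gives $\langle A,U\rangle^2\le u\langle\cR U,U\rangle$. Now take $U=v\wedge w$.
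\end{proof}

\subsection{The linear case}
If $X$ is admissible with flow $\psi_s$, we write $\overline h=\frac1{2\pi}\int_0^{2\pi}\psi_s^*h\,ds$.

\begin{prop}\label{p: linear}
Let $X$ be an admissible field on a soliton with $R\le1$, and $|X|\le\Lambda$. Let $h$ be a bounded smooth solution of $\partial_th=Lh$ for $t\in[0,T]$. Then for $t\ge1$,
\[
|h-\overline h|(\cdot,t)\le C(n,\Lambda)\,t\,e^{-t/2\Lambda^2}\sup|h(0)|.
\]
The same holds for functions solving $\partial_th=\Delta_fh$.
\end{prop}

\begin{proof}
Let $c=1/2\Lambda^2$ and $L'=L-c\LL_X^2$. We first show that $L'$ satisfies the maximum principle. Suppose $H\ge0$ everywhere and $H(v,v)=0$. The function $w\mapsto H(w,w)$ on the tangent bundle has a minimum at $v$, so its Hessian there is non-negative. The velocity of the curve $s\mapsto d\psi_s(v)$ has horizontal part $X$ and vertical part $\nabla_vX$. Therefore
\[
(\LL_X^2H)(v,v)\le2(\nabla^2_{X,X}H)(v,v)+4H(\nabla_vX,\nabla_vX).
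\]
The first term is at most $2\Lambda^2(\Delta H)(v,v)=2\Lambda^2(\Delta_fH)(v,v)$. Let $e_i$ be an orthonormal eigenbasis of $H$, with eigenvalues $\lambda_i\ge0$. By Theorem \ref{t: Killing}, the second term is at most $2\Lambda^2\sum_i\lambda_i\Rm(v,e_i,v,e_i)$. So $(L'H)(v,v)\ge0$.

It follows that bounded solutions of $\partial_tH=L'H$ stay non-negative. Indeed, add the strict supersolution $\epsilon e^{Ct}\rho g$, where $\rho\ge1$ is proper with bounded gradient and Hessian, and consider a first null vector.

For $m\ge1$, let $h_m=\frac1\pi\int_0^{2\pi}\cos(ms)\,\psi_s^*h\,ds$. Then $\partial_th_m=Lh_m$ and $\LL_X^2h_m=-m^2h_m$. So $e^{cm^2t}h_m$ solves $\partial_tH=L'H$. The invariant tensor $g+2t\Ric$ solves the same equation. Hence
\[
\pm h_m(t)\le2\sup|h(0)|\,e^{-cm^2t}(g+2t\Ric).
\]
Since $h-\overline h=\sum_{m\ge1}h_m$, the assertion follows. For functions, use $XXH\le\Lambda^2\Delta_fH$ at a minimum, and compare with constants.
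\end{proof}

\subsection{The nonlinear case}
For a vector field $Y$ on $M$ with flow $\psi^Y_s$, we define its \textit{error} by
\[
E(Y)(x)=\sum_{k=0}^1\left(|\nabla^k\LL_Yg|+|\nabla^k\dv_fY|\right)(x)+d\big(x,\psi^Y_{2\pi}(x)\big).
\]
By \eqref{e: DY}, $|\Delta_fY|\le CE(Y)$. Given $T>0$, we apply the heat flow and then correct the period:
\begin{equation}\label{e: Y'}
V=P_TY,\qquad D(x)=\exp_x^{-1}\big(\psi^V_{2\pi}(x)\big),\qquad Y'=V-\frac D{2\pi}.
\end{equation}
The field $Y'$ is defined where $\psi^V_{2\pi}$ moves points by less than half the injectivity radius.

\begin{theorem}\label{t: improve}
There are $T,C_1,r_0>0$ and $\epsilon\in(0,1)$ such that the following holds. Let $Y$ be bounded with all derivatives, $r(x)\ge r_0$, and $0<\eta\le\epsilon$. Suppose
\[
|Y-Y_0|\le\epsilon\quad\textit{and}\quad E(Y)\le\eta\,e^{\epsilon d(x,\cdot)}\quad\textit{on }M.
\]
Then $Y'$ is defined on $B(x,10\Lambda)$, and at $x$ we have
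\[
E(Y')\le\eta/2,\qquad|Y'-Y|+|\nabla(Y'-Y)|\le C_1\eta,\qquad|\nabla Y'|\le C_1.
\]
\end{theorem}

\begin{proof}
We fix $T\ge3$, to be determined below. Consider $Y_i,x_i,\eta_i$ that satisfy the assumptions with $\epsilon_i\to0$ and $r(x_i)\to\infty$. It suffices to prove the conclusion along a subsequence, with $C_1$ independent of $i$. We may assume that $(M,x_i)\to N$, and that $Y_i$ converges locally uniformly to $X=\pm X_N$. Below, $O(\eta_i)$ refers to bounds on each ball of fixed radius around $x_i$.

By \eqref{e: weight} and interior parabolic estimates, $V_i-Y_i=\int_0^TP_t\Delta_fY_i\,dt$ is $O(\eta_i)$ in $C^1$, and $V_i$ is bounded in every $C^k$. So $V_i\to X$ smoothly. For the same reasons we may assume that
\[
\eta_i^{-1}Q_t\LL_{Y_i}g\to h(t),\qquad\eta_i^{-1}P_t\dv_fY_i\to u(t)
\]
smoothly for $t\in[1,T]$. Here $h,u$ are bounded solutions on $N$, and $|h(1)|+|u(1)|\le C$ with $C$ depending only on $M$. By \eqref{e: commute}, $h(T)$ and $u(T)$ are the limits of $\eta_i^{-1}\LL_{V_i}g$ and $\eta_i^{-1}\dv_fV_i$.

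The maps $\Psi_i=\psi^{V_i}_{2\pi}$ converge smoothly to the identity. By Gronwall's inequality they move points by $O(\eta_i)$. Moreover,
\begin{equation}\label{e: pullback}
\Psi_i^*g-g=\int_0^{2\pi}(\psi^{V_i}_s)^*\LL_{V_i}g\,ds
\end{equation}
is $O(\eta_i)$ in every $C^k$. Write $\Psi_i=\textnormal{id}+w_i$ in local coordinates. The transformation law for the Christoffel symbols gives $|\partial^2w_i|\le C(\eta_i+|w_i|+|\partial w_i|)$. By interpolation $\partial w_i=O(\eta_i)$. Differentiating the transformation law, we see that $w_i=O(\eta_i)$ in every $C^k$. So we may assume that $\eta_i^{-1}D_i$ converges smoothly to a field $D_\infty$.

Now divide \eqref{e: pullback} by $\eta_i$ and pass to the limit. Do the same with the analogous formula for the measure $e^fd\vol$, and with the identity $\Psi_i^*V_i-V_i=0$. We obtain
\[
\LL_{D_\infty}g=2\pi\overline h(T),\qquad\dv_fD_\infty=2\pi\overline u(T),\qquad[D_\infty,X]=0.
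\]
So $\eta_i^{-1}\LL_{Y_i'}g\to(h-\overline h)(T)$ and $\eta_i^{-1}\dv_fY_i'\to(u-\overline u)(T)$ smoothly. By the first variation formula for flows,
\[
\eta_i^{-1}\exp^{-1}\psi^{Y_i'}_{2\pi}\to D_\infty-\frac1{2\pi}\int_0^{2\pi}(\psi^X_s)_*D_\infty\,ds=0.
\]
Proposition \ref{p: linear} and interior estimates now give
\[
\limsup_{i\to\infty}\eta_i^{-1}E(Y_i')(x_i)\le C\,T\,e^{-T/2\Lambda^2},
\]
where $C$ depends only on $M$. We choose $T$ so that this is at most $\frac14$. The remaining assertions follow from the bounds on $V_i$, $V_i-Y_i$ and $D_i$.
\end{proof}

\section{Construction of the circle action}\label{s: killing}
\subsection{An approximating field with exponentially small error}
\begin{prop}\label{p: approx}
There is a smooth vector field $Y$ on $M$ with $|Y-Y_0|\le c_0/2$ and $E(Y)\le Ce^{-cr}$ for some $c\in(0,1)$.
\end{prop}

\begin{proof}
Take the constants from Theorem \ref{t: improve}. Choose $\delta\le\epsilon$ with $2C_1\delta\le\min\{\epsilon,c_0/2\}$. By Lemma \ref{l: Y0} we may increase $r_0$ so that $E(Y_0)\le\delta$ on $\{r\ge r_0\}$. Let $r_j=r_0+jS$, where $S$ is large. We construct fields $Y_j$, each bounded with all derivatives, such that
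\begin{enumerate}
\item $|Y_j-Y_0|\le2C_1\delta(1-2^{-j})$;
\item $E(Y_j)\le2^{-j}\delta$ on $\{r\ge r_j\}$;
\item $E(Y_j)\le C_22^{-i}\delta$ on $\{r\ge r_i\}$ for $0\le i<j$, and $E(Y_j)=E(Y_0)$ on $\{r\le r_0\}$.
\end{enumerate}
Here $C_2\ge1$ will not depend on $j$ or $S$.

Suppose $Y_j$ is given, and let $r(x)\ge r_j+S/4$. For $0\le i\le j$, the distance from $x$ to $\{r\le r_i\}$ is at least $(j-i+1)S/4$. We require $e^{\epsilon S/4}\ge2C_2+\delta^{-1}\sup E(Y_0)$. Then (2) and (3) give $E(Y_j)\le\eta e^{\epsilon d(x,\cdot)}$ with $\eta=2^{-j}\delta$. So Theorem \ref{t: improve} applies at every such $x$.

Let $\chi$ be a cut-off function that vanishes on $\{r\le r_j+S/2\}$ and equals $1$ on $\{r\ge r_j+3S/4\}$, with derivative bounds independent of $j$ and $S$. Set
\[
Y_{j+1}=Y_j+\chi\,(Y_j'-Y_j).
\]
Flow lines of duration $2\pi$ have bounded length. So for large $S$ we have $E(Y_{j+1})=E(Y_j)$ on $\{r\le r_j+S/3\}$, and $E(Y_{j+1})=E(Y_j')\le\eta/2$ on $\{r\ge r_{j+1}\}$. In between, the product rule and Gronwall's inequality give $E(Y_{j+1})\le C_2\eta$. This proves (1)--(3) for $j+1$. On each compact set the sequence $Y_j$ is eventually constant, and we let $Y$ be its limit.
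\end{proof}

\subsection{The vanishing of the Lie derivative}
The next lemma is a tensor version of the heat kernel vanishing argument in \cite[Section 7]{Lai}. Fang \cite{Fang1} proved a stationary $L^1$ version in dimension 4.

\begin{lem}\label{l: vanish}
If $|h|\le Ce^{-cr}$ with $c\in(0,1)$, then $Q_th\to0$ locally uniformly as $t\to\infty$.
\end{lem}

\begin{proof}
Let $H=Q_t(Ce^{-cr}g)\ge0$. Then $-H\le Q_th\le H$. By \eqref{e: weight}, $H$ and its derivatives decay exponentially in space on compact subintervals of $(0,\infty)$. Integrating by parts and using $\Delta f=R$, we get
\[
\frac d{dt}\int_M\tr H=\int_M\big(\Delta_f\tr H+2\langle\Ric,H\rangle\big)=-\int_M\langle Rg-2\Ric,H\rangle.
\]
By Lemma \ref{l: structure}(3), $\int_0^\infty\int_K\tr H<\infty$ for every compact set $K$. Since $(\partial_t-\Delta_f)\tr H\le C\tr H$, the parabolic mean value inequality gives $H\to0$ locally uniformly.
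\end{proof}

\begin{prop}\label{p: X}
$M$ has an admissible field $X$.
\end{prop}

\begin{proof}
Let $Y$ be from Proposition \ref{p: approx}. Lemma \ref{l: escape} with $Z=\{p\}$ gives $|P_t\Delta_fY|\le C(1+t+r)^{-2}$. So $P_tY$ converges smoothly to a bounded field $X$, and $|X-Y|\le C(1+r)^{-1}$. In particular $X\not\equiv0$, by the choice of $c_0$. By \eqref{e: commute} and Lemmas \ref{l: vanish} and \ref{l: escape}, we have $\LL_Xg=0$ and $\dv_fX=0$. So $Xf=0$.

The isometry $\Psi=\psi^X_{2\pi}$ commutes with $\phi_t$, and $d(x,\Psi x)\to0$ as $x\to\infty$ by Gronwall's inequality. If $\nabla f(x)\ne0$, then $f(\phi_tx)\to\infty$, and
\[
d(x,\Psi x)\le d(\phi_tx,\phi_t\Psi x)=d(\phi_tx,\Psi\phi_tx)\to0\quad\textit{as }t\to\infty.
\]
So $\Psi=\textnormal{id}$, and a positive multiple of $X$ is admissible.
\end{proof}

\section{From the circle action to the O(2)-symmetry}\label{s: O2}
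Let $X$ be the field from Proposition \ref{p: X}, and $\psi_s$ its flow. In this section $\Lambda=\sup_M|X|$.

\subsection{The edge and the curvature decay}
\begin{lem}\label{l: edge}
The zero set of $X$ has a component $\Gamma$ of codimension two. So $(I_n)$ holds.
\end{lem}

\begin{proof}
We first show that $\Omega$ has a non-flat element, by a known argument (cf. \cite{Lai1,Fang1}). Suppose not. Then $R\to0$ at infinity. So $R$ has a maximum, which is a critical point of $f$ because $\Ric>0$. Hence $f$ is proper. Since $|\nabla f|\to1$, following the gradient lines shows $f/r\to1$.

The cone has dimension at least two, so there are rays $\gamma_1,\gamma_2$ from $p$ with angle $\alpha>0$ at infinity. Let $\sigma$ be a minimizing geodesic from $\gamma_1(s)$ to $\gamma_2(s)$, with midpoint $m$. Convergence to the cone gives $r(m)/s\to\cos\frac\alpha2<1$. On the other hand, the curvature tends to zero on arbitrarily large balls around the endpoints of $\sigma$. So the second variation formula gives $\int(f\circ\sigma)''=\int\Ric(\sigma',\sigma')\to0$. Thus $f(m)/s\to1$, a contradiction.

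So $(M,x_i)$ converges to a non-flat $N$ for some $x_i\to\infty$. By the proof of Lemma \ref{l: models}, $X$ subconverges to $\pm X_N$. By $(I_{n-1})$ we may move the base points so that $X_N$ vanishes at the base point of $N$, and $\nabla X_N$ has rank two there. Then the orbit of $x_i$ shrinks to a point, and its center of mass is a zero of $X$. The eigenvalues of $\nabla X$ at a zero lie in $\sqrt{-1}\,\mathbb{Z}$. So for large $i$ the rank of $\nabla X$ at this zero is two.
\end{proof}

Let $U=M\setminus\Gamma$ and $\rho=d(\cdot,\Gamma)$. The action orients the normal bundle of $\Gamma$. Since $M$ is contractible, the Thom isomorphism shows that $H_1(U)=\mathbb{Z}$, generated by a small orbit. All orbits in $U$ are homotopic, so each of them is a generator. In particular, $X$ has no zeros in $U$.

Along $\Gamma$, the endomorphism $\nabla X$ rotates the normal plane by a right angle. By Theorem \ref{t: Killing}, this plane has sectional curvature at least $2\Lambda^{-2}$. So $R\ge4\Lambda^{-2}$ on $\Gamma$. Next, $\nabla f$ is tangent to $\Gamma$. So at the endpoint $x$ of a shortest geodesic $\gamma$ from $\Gamma$ we have $\langle\nabla f,\gamma'\rangle=\int_\gamma\Ric(\gamma',\gamma')\ge c\min\{\rho(x),1\}$. Hence
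\begin{equation}\label{e: drift}
\rho(\phi_tx)\ge\rho(x)+c\min\{\rho(x),1\}\,t\qquad\textit{for }t\ge0.
\end{equation}
As in \cite[Section 3.3]{Lai}, we estimate the curvature by unwrapping the circles.

\begin{lem}\label{l: decay}
$|\nabla^k\Rm|\le C_k(1+\rho)^{-2-k}$ for all $k\ge0$.
\end{lem}

\begin{proof}
Let $s=\rho(x)\ge4$, and lift $x$ to $\hat x$ in the infinite cyclic cover of $U$. The ball $B(\hat x,s/2)$ is relatively compact. The deck group is generated by the time-$2\pi$ map of the lifted flow, which moves points by at most $2\pi\Lambda$. So every point of $B(x,s/4)$ has at least $s/8\pi\Lambda$ lifts in $B(\hat x,s/2)$. By \eqref{e: packing}, this ball has volume at least $cs^n$. Theorem \ref{t: known}(2), applied to the lifted Ricci flow, gives $R(x)\le Cs^{-2}$. Since $R_{g(t)}\le R_g$ for $t\le0$, the other bounds follow from Shi's estimates.
\end{proof}

\subsection{A harmonic angle function}
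\begin{lem}\label{l: theta}
There is a smooth map $\theta:U\to\R/2\pi\mathbb{Z}$ with $X\theta=1$ and $\Delta_f\theta=0$, such that $w=|X||\nabla\theta|$ is bounded, and tends to $1$ uniformly as $\rho\to0$ and as $\rho\to\infty$.
\end{lem}

\begin{proof}
The metrics $g_t=\phi_t^*g$ satisfy $\partial_tg_t=2\Ric(g_t)$. By \eqref{e: drift} and Lemma \ref{l: decay}, they converge smoothly on $U$ to a metric $g_\infty$ as $t\to\infty$. For every $\delta>0$,
\[
|\nabla^k(g_\infty-g)|\le C_{k,\delta}(1+\rho)^{-1-k}\quad\textit{on }\{\rho\ge\delta\}.
\]
The field $X$ is invariant under $\phi_t$, and $|\nabla X|^2\le CR$ by Theorem \ref{t: Killing}. So $X$ is parallel for $g_\infty$. Hence the 1-form $g_\infty(X,\cdot)/g_\infty(X,X)$ is closed and has period $2\pi$ on an orbit. It therefore equals $d\theta_0$ for a map $\theta_0:U\to\R/2\pi\mathbb{Z}$. Since $g_t(X,\nabla f)=0$, we have $d\theta_0(\nabla f)=0$. So on $\{\rho\ge\delta\}$, all derivatives of $\theta_0$ are bounded, and
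\[
|\Delta_f\theta_0|\le C(1+\rho)^{-2},\qquad\big||X||\nabla\theta_0|-1\big|\le C(1+\rho)^{-1}.
\]

We now modify $\theta_0$ near $\Gamma$. The submanifold $\Gamma$ is totally geodesic, and two zeros of $X$ closer than the injectivity radius are joined by a geodesic of zeros. So for some $\delta>0$, the normal exponential map parametrizes $\{\rho<3\delta\}$ with uniform bounds. Let $\Pi:U\to\{\rho\ge\delta\}$ be a smooth radial map that sends $\{\rho\le\delta\}$ to $\{\rho=\delta\}$ and is the identity on $\{\rho\ge2\delta\}$. Let $\theta_1=\theta_0\circ\Pi$.

On $\{\rho<\delta\}$, the function $\zeta=\rho e^{i\theta_1}$ is a linear isometry on each normal disk. So it is smooth across $\Gamma$ with bounded derivatives, and $|X||\nabla\theta_1|=1+O(\rho)$. We have
\[
\Delta_f\theta_1=\operatorname{Im}\left(\frac{\Delta_f\zeta}\zeta-\frac{g(\nabla\zeta,\nabla\zeta)}{\zeta^2}\right),
\]
where $g$ is extended bilinearly. Under $\psi_s$ the two numerators are multiplied by $e^{is}$ and $e^{2is}$. By Taylor expansion at $\Gamma$, they are $O(\rho)$ and $O(\rho^2)$. Therefore $|\Delta_f\theta_1|\le C(1+\rho)^{-2}$ on all of $U$.

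We regard $\Delta_f\theta_1$ as a bounded invariant function on $M$, and let $v=\int_0^\infty P_t(\Delta_f\theta_1)\,dt$. By Lemma \ref{l: escape} with $Z=\Gamma$, the integral converges, $\Delta_fv=-\Delta_f\theta_1$, and $|v|\le C(1+\rho)^{-1}$. Interior estimates give $|\nabla v|\le C(1+\rho)^{-1}$. Since $|X|\le C\rho$, the map $\theta=\theta_1+v$ has all the required properties.
\end{proof}

\begin{lem}\label{l: w}
Let $\xi=\nabla\log|X|$. Then $\Delta_fw\ge-2|\xi||\nabla w|$ on $U$.
\end{lem}

\begin{proof}
Since $X\theta=1$, we have $w\ge1$. So the inequality holds where $w=1$, and we consider a point where $w>1$. Let
\[
e=\frac X{|X|},\qquad y=\frac{\nabla\theta}{|\nabla\theta|},\qquad Av=\frac{\nabla_vX}{|X|},\qquad Sv=\frac{\nabla_v\nabla\theta}{|\nabla\theta|},\qquad q=\log w.
\]
Then $A$ is skew, $S$ is symmetric, $\xi=-Ae$, and $\nabla q=\xi+Sy$. Write $e=\cos\beta\,y+\sin\beta\,y'$, where $y'\perp y$ is a unit vector and $\sin\beta>0$. Since $\Delta_fX=0$ and $\Delta_f\nabla\theta=0$,
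\[
\Delta_fq=|A|^2-2|Ae|^2+|S|^2-2|Sy|^2\ge\langle Sy',y'\rangle^2-\langle Sy,y\rangle^2.
\]
Let $\sigma=\langle Sy,y\rangle$, $\tau=\langle\xi,y\rangle$, and $\mu=(\sigma+\tau)/\sin^2\beta$. Differentiating $X\theta=1$ gives $Se=Ay$. So $\langle Se,y\rangle=0$ and $\langle Se,e\rangle=\tau$, and hence
\[
\langle Sy',y'\rangle=\frac{\tau+\sigma\cos^2\beta}{\sin^2\beta}=\mu-\sigma.
\]
It follows that
\[
\Delta_fq\ge\mu^2-2\mu\sigma=\mu^2(1-2\sin^2\beta)+2\mu\tau\ge-\mu^2\sin^2\beta-2|\mu\tau|.
\]
By invariance, $\nabla q$ and $\xi$ are orthogonal to $e$. Since $\sigma+\tau=\langle\nabla q,y\rangle$, we get $|\mu|\sin\beta\le|\nabla q|$ and $|\tau|\le|\xi|\sin\beta$. So $\Delta_fq\ge-|\nabla q|^2-2|\xi||\nabla q|$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t: main} and \ref{t: geometry}]
Suppose $m=\sup w>1$. Choose $\delta>0$ such that $w\le\frac{1+m}2$ outside $\{3\delta<\rho<\delta^{-1}\}$. On $\{\rho\ge\delta\}$ we have $|X|\ge|\nabla\theta|^{-1}\ge c$, so $\xi$ is bounded there. By Lemma \ref{l: w}, $m-w$ is a non-negative supersolution of a linear equation with bounded coefficients on this set. Apply the weak Harnack inequality along a chain of boundedly many balls, following a shortest geodesic towards $\Gamma$ until $\rho=2\delta$. This gives $m-w\ge c>0$ on $\{3\delta<\rho<\delta^{-1}\}$, which contradicts the definition of $m$.

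So $w\equiv1$, that is, $\nabla\theta=X/|X|^2$. Let $B=\{\theta=0\}$. Then $(y,s)\mapsto\psi_s(y)$ identifies $B\times S^1$ with $U$, and
\[
g=g_B+|X|^2d\theta^2.
\]
The isometry $\theta\mapsto-\theta$ of $U$ extends to its metric completion $M$. It preserves each orbit, so it preserves $f$ and fixes $\Gamma$. This proves Theorem \ref{t: main}. Theorem \ref{t: geometry} follows from \eqref{e: packing}, Propositions \ref{p: width} and \ref{p: X}, the bound for $R$ on $\Gamma$ above, and Lemma \ref{l: decay}.
\end{proof}

\section{Solitons that are not O(2)-symmetric}\label{s: examples}
In this section we prove Theorem \ref{t: counter}. Let $n=2m\ge4$, and let $N$ now denote the number $n-2$. As in \cite{App}, we consider metrics on $\mathbb{C}^m$ of the form
\[
g=ds^2+a(s)^2\sigma^2+b(s)^2g_{FS},\qquad f=f(s),
\]
where $\sigma^2+g_{FS}$ is the unit round metric on $S^{n-1}$, split along the Hopf fibration. Set $x=a'/a$, $y=b'/b$, $\kappa=a/b^2$, and
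\begin{gather*}
A=-a''/a,\qquad B=-b''/b,\qquad K=\kappa^2-xy,\\
P=\kappa^2-y^2,\qquad W=\kappa(y-x),\qquad T=P+n(b^{-2}-\kappa^2).
\end{gather*}
Let $e_0$ be the unit Hopf direction. On a distance sphere, $\nabla_ve_0=\kappa Jv$ for horizontal $v$, and the curvature operator is $\kappa^2I+(b^{-2}-\kappa^2)\cR_{FS}$. Here $\cR_{FS}\ge0$ is the operator of holomorphic sectional curvature $4$ on horizontal 2-forms. It has eigenvalue $n$ on the unit horizontal K\"ahler form $\omega_H$. By the Gauss and Codazzi equations, the curvature operator of $g$ has the blocks
\begin{equation}\label{e: blocks}
\begin{pmatrix}B&\pm W\\\pm W&K\end{pmatrix},\qquad
\begin{pmatrix}A&\pm\sqrt{2N}\,W\\\pm\sqrt{2N}\,W&T\end{pmatrix},\qquad
PI+(b^{-2}-\kappa^2)\cR_{FS}.
\end{equation}
They act on the spans of $\{\partial_s\wedge v,e_0\wedge Jv\}$ and $\{\partial_s\wedge e_0,\omega_H\}$, and on the horizontal 2-forms orthogonal to $\omega_H$. The soliton equations are
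\begin{equation}\label{e: ode}
f''=A+NB,\qquad xf'=A+NK,\qquad yf'=B+K+T+(N-2)P.
\end{equation}

\subsection{The solutions near the origin}
Write $a=se^u$, $b=se^v$ and $z=\dot u+N\dot v+\dot f$, where the dot is $s\,\partial_s$. Then \eqref{e: ode} becomes the autonomous system
\begin{gather*}
\ddot u+(N+z)(1+\dot u)=Ne^{2u-4v},\qquad\ddot v+(N+z)(1+\dot v)=ne^{-2v}-2e^{2u-4v},\\
\dot z=z+N+1-(1+\dot u)^2-N(1+\dot v)^2.
\end{gather*}
Its linearization at zero has eigenvalues $2,2,-1,-N,-n$. The eigenspace of $2$ is two-dimensional and is parametrized by $(u,v)$. By Poincar\'e's linearization theorem on the analytic unstable manifold, there are solutions given by convergent power series in $s^2$, with arbitrary $s^2$-coefficients of $u$ and $v$. They define smooth solitons near $0\in\mathbb{C}^m$.

For $\mu,\nu>0$ we take the solution with $A(0)=\mu+4\nu$ and $B(0)=\mu+\nu$. Then at $s=0$,
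\begin{equation}\label{e: origin}
K=\mu+\nu,\qquad P=\mu,\qquad W=\nu,\qquad T=\mu+n\nu.
\end{equation}
So the curvature operator at the origin is $\mu I+\nu\cR_{\mathbb{CP}^m}$. The excluded cases $\nu=0$ and $\mu=0$ are the Bryant soliton and Cao's soliton.

\subsection{Positivity of the curvature operator}
\begin{prop}\label{p: positive}
For $\mu,\nu>0$, the solution is complete and has positive curvature operator.
\end{prop}

\begin{proof}
We use $x'=-A-x^2$, $y'=-B-y^2$, $\kappa'=\kappa(x-2y)$, and the identities
\begin{equation}\label{e: algebra}
yK-\kappa W=xP,\qquad\kappa K-yW=\kappa P,\qquad K^2-W^2=(\kappa^2-x^2)P.
\end{equation}
Differentiating the definitions and \eqref{e: ode} gives
\begin{align*}
P'&=2y(B-P)-2\kappa W,\\
W'&=\kappa xf'-3yW-\kappa(NK+B),\\
K'&=xyf'-(N+1)yK-x(K-B)-3\kappa W,\\
B'&=(y^2-B)f'+x(K-B)-y(NB+K)-3\kappa W,\\
A'&=-Af'+Ny(K-A)+3N\kappa W.
\end{align*}
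With $F=ab^Ne^f$, we also have
\begin{equation}\label{e: monotone}
(Fx)'=NF\kappa^2,\quad(F(y-x))'=nF(b^{-2}-\kappa^2),\quad(aF(K-B))'=aFf'P.
\end{equation}
Let $D=BK-W^2$ and $G=A-2x(y-x)$. We claim that
\begin{equation}\label{e: region}
0<x<y,\qquad P>0,\qquad D>0,\qquad G>0
\end{equation}
as long as the solution exists. By \eqref{e: origin}, this holds for small $s>0$. Suppose it holds on $(0,s_0)$ and the solution exists at $s_0$. On this interval $K=P+y(y-x)$, $A$, $B$ and $f'$ are positive. Also $a<b$, so $b^{-2}>\kappa^2$. By \eqref{e: monotone}, we have $0<x<y$ and $K>B$ on $(0,s_0]$. From $B>W^2/K$ and \eqref{e: algebra} we get $P'\ge-2(y+\kappa W/K)P$. So $P(s_0)>0$.

If $D(s_0)=0$, we substitute $B=W^2/K$ and use \eqref{e: algebra} to find
\[
D'(s_0)=\frac{x^2P^2}Kf'+x(K-B)(K-B-P)+2(N-2)\kappa WP.
\]
Here $K-B=P(\kappa^2-x^2)/K>P$. So $D'(s_0)>0$, which is impossible. If $G(s_0)=0$, then $Af'=2(y-x)(A+NK)$ by \eqref{e: ode}, and we find
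\[
G'(s_0)=NyK+N\kappa W+2xy(y-x)+2xB>0.
\]
This is also impossible, so \eqref{e: region} holds.

Thus the first and third blocks in \eqref{e: blocks} are positive. Eliminating $f'$ from the last two equations in \eqref{e: ode} gives
\[
T=\frac{N\kappa W}x+\frac yxG+(K-B)>\frac{N\kappa W}x.
\]
Since $A>2x(y-x)$, we obtain $AT>2NW^2$. So the second block is positive as well.

Finally, $a$ and $b$ are increasing and concave, and $f'$ is bounded because $R+f'^2$ is constant. So the solution exists for all $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: counter}]
Take the solitons from Proposition \ref{p: positive}. Different ratios $\mu/\nu$ give non-homothetic metrics. Since $f'>0$ for $s>0$, the origin is the only maximum of $R$. So every isometry fixes the origin, and hence preserves $f$. The largest eigenvalue of $\mu I+\nu\cR_{\mathbb{CP}^m}$ is simple, and its eigenvector is the K\"ahler form $\omega$. So the differential of an isometry at the origin maps $\omega$ to $\pm\omega$.

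Suppose a non-trivial isometry fixes a hypersurface pointwise. Each component of its fixed set is invariant under the flow of $-\nabla f$, and so contains the origin. Hence its differential at the origin is the reflection in a hyperplane $e_1^\perp$. This reflection maps
\[
\omega=e_1\wedge Je_1+e_2\wedge Je_2+\cdots\quad\textit{to}\quad-e_1\wedge Je_1+e_2\wedge Je_2+\cdots,
\]
which is not $\pm\omega$ because $m\ge2$. This contradiction proves the theorem.
\end{proof}

\end{document}
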